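\documentclass[psamsfonts]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm1}{Theorem A}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[]{Paraboloids and Ricci limit spaces with \\ non-integer Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short proof of the theorem of Pan and Wei that the singular set of a Ricci limit space can have any Hausdorff dimension greater than $1$ while the regular set is $2$-dimensional. The manifold we use is a paraboloid in the product of a Euclidean space and a Grushin halfplane. Its convexity yields both its positive Ricci curvature and its asymptotic cone.
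\end{abstract}

\maketitle

A Ricci limit space is a pointed Gromov-Hausdorff limit of complete $n$-manifolds with a common lower bound on Ricci curvature. Examples are the asymptotic cones of an open (complete, noncompact) manifold $N$ with $\Ric\ge 0$, that is, the limits of $(\lambda_i^{-1}N,p)$ with $\lambda_i\to\infty$. In a Ricci limit space, $\mathcal{R}^k$ denotes the set of points whose only tangent cone is $\R^k$, and the singular set $\mathcal{S}$ consists of the points that lie in no $\mathcal{R}^k$. Exactly one of the sets $\mathcal{R}^k$ has full limit measure \cite{ChCo97,CoNa12}, and its index $k$ is the rectifiable dimension. Cheeger and Colding \cite[Page 15]{ChCo00a} asked whether $\mathcal{S}$ can have larger Hausdorff dimension than the regular set. Pan and Wei \cite{PW22} showed that it can. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm1}[Pan-Wei]
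	Let $\beta>0$ and $n\ge 2+(1+\beta)\max\{2,4\beta\}$. Then some open $n$-manifold $N$ with $\Ric>0$ has a unique asymptotic cone $(Y,y)$, for which\\
	(1) $Y=\mathcal{S}\cup\mathcal{R}^2$;\\
	(2) $\dim_H\mathcal{S}=1+\beta$.\\
	Moreover, $Y$ has rectifiable dimension $2$, whereas $\dim_H Y=1+\beta>2$ if $\beta>1$.
\end{thm1}

In \cite{PW22}, $N$ is the universal cover of a doubly warped product of the kind found by Nabonnand \cite{Nab80} and Wei \cite{Wei88}. Its cone is studied through estimates on geodesic loops, equivariant convergence, and the Cheeger-Colding splitting theorem. The closest earlier work, and the shortest argument known to us, is that of Dai, Honda, Pan, and Wei \cite[Section 3.1]{DHPW23}. They keep the same manifold and its curvature computation, reduce it to a surface, and show that the rescaled surfaces converge smoothly, away from the boundary, to the open Grushin halfplane $H$. Thus $Y$ is the completion of $H$ and has dilations; according to \cite{Pan23}, the link with the Grushin plane was noticed by Montgomery. One can also check directly that this space, with a suitable measure, has a synthetic lower Ricci bound \cite{RS23,BT24}, but that does not produce the manifold $N$.

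We take $H$ and its dilations from \cite{DHPW23} and proceed in the opposite order, building the manifold out of the intended limit. If $t$ is the distance to the boundary of $H$, our manifold is the paraboloid
$$N=\{2t=1+|x|^2\}\subset\R^{n-1}\times H.$$
The two main steps then become instances of two classical properties of convex hypersurfaces.

First, by the Gauss equation, convexity adds curvature. The Ricci curvature gained is at least a constant times $(n-2)t^{-2}$, while the negative curvature of $H$ is a constant times $t^{-2}$ (Section 1.1). One Hessian replaces the choice of two warping functions, the smoothness conditions on the axis, and the estimates of three Ricci components.

Second, a curve outside a convex hypersurface can be pushed onto it without increasing its length. So distances in $N$ agree with those in $H$ up to a square-root error (Section 1.2). This inequality holds for all pairs of points, and it gives the Gromov-Hausdorff limit at once. There is no intermediate surface, no limit of metric tensors, and no passage from smooth convergence in the interior to convergence of distances up to the singular boundary. The proof uses neither covering spaces nor any theorem on Ricci limit spaces.

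\section{The paraboloid and its geometry}

\subsection{Ricci curvature of $N$}

Fix $\beta$ and $n$ as in Theorem A. Let $H=(0,\infty)\times\R$ with the Riemannian metric
$$dt^2+h(t)^2dv^2,\qquad h(t)=t^{-\beta},$$
and let $d$ be its distance function. We call $t$ the height. The Gauss curvature of $H$ and the Hessian of the height are
$$K=-\frac{h''}{h}=-\frac{\beta(1+\beta)}{t^2},\qquad \Hess t=hh'\,dv^2=-\frac{\beta}{t}\,h^2dv^2.$$
In the Riemannian product $X=\R^{n-1}\times H$, we give the hypersurface
$$N=\{(x,t,v)\in X\ :\ 2t=1+|x|^2\}$$
the induced Riemannian metric, with distance $d_N$ and base point $p=(0,\frac12,0)$. It is a smooth graph over $(x,v)\in\R^n$. Along a curve of length $L$ starting at $p$, we have $|x|\le L$, $t\le \frac12+L$, and hence $|v|\le L(\frac12+L)^\beta$. So closed bounded subsets of $N$ are compact, and $N$ is an open manifold.

\begin{lem}\label{ricci}
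	$N$ has positive Ricci curvature.
\end{lem}

\begin{proof}
	$N$ is a level set of $F=\frac12|x|^2-t$, and along $N$
	$$|\nabla F|^2=|x|^2+1=2t,\qquad \Hess F=dx^2+\frac{\beta}{t}\,h^2dv^2.$$
	Write $x=|x|e$ with $e$ a unit vector. The tangent space of $N$ is the orthogonal sum of $e^\perp\subset\R^{n-1}$ and the lines spanned by $e+|x|\partial_t$ and by $\partial_v$. This splitting diagonalizes the restriction of $\Hess F$, whose eigenvalues $\mu_1,\dots,\mu_n$ are therefore
	$$1\ \ (n-2\text{ times}),\qquad \frac{1}{2t},\qquad \frac{\beta}{t}.$$
	Since $t\ge\frac12$, all of them are at least $b/t$, where $b=\min\{\frac12,\beta\}$.

	Let $\nu=\nabla F/|\nabla F|$. The shape operator $A=\nabla\nu$ has eigenvalues $\mu_i/\sqrt{2t}$. For a unit vector $W$ tangent to $N$, the Gauss equation reads
	$$\Ric_N(W,W)=\Ric_X(W,W)-\sec_X(W,\nu)+\big\langle\big((\tr A)A-A^2\big)W,W\big\rangle.$$
	Here $\Ric_X\ge K$ and $\sec_X\le 0$, because $X$ is the product of a flat space and a surface of curvature $K<0$. The eigenvalues of $(\tr A)A-A^2$ are $\frac{1}{2t}\sum_{j\ne i}\mu_i\mu_j$. In each sum, all $n-1$ terms are positive, and at least $n-2$ of them have a factor $1$ and so are at least $b/t$. Thus
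	$$\Ric_N(W,W)>\frac{1}{t^2}\left(\frac{(n-2)b}{2}-\beta(1+\beta)\right)\ge 0,$$
	where the last inequality is the assumption on $n$.
\end{proof}

\subsection{Distance estimate on $N$}

We use the fact that the nearest point projection onto a closed convex subset of $\R^n$ is $1$-Lipschitz. Shortening curves in this way is an idea that goes back to Busemann and Feller \cite{BF36}. All curves below are Lipschitz.

\begin{lem}\label{dist_N}
	Let $a=(x,q)$ and $a'=(x',q')$ be points of $N$, where $q,q'\in H$, and let $t_0$ be the height of $q$. Then
	$$d(q,q')\le d_N(a,a')\le d(q,q')+8\sqrt{t_0+d(q,q')}.$$
\end{lem}

\begin{proof}
	Lower bound: The projection $X\to H$ does not increase length.

	Upper bound: Let $P$ be the Euclidean nearest point projection of $\R^{n}$ onto the convex set $\{(x,t):2t\ge 1+|x|^2\}$. It sends an exterior point to a boundary point $(\bar x,\bar t)$ by moving it in the direction of the inward normal $(-\bar x,1)$. In particular, $P$ does not decrease $t$. Hence $(x,t,v)\mapsto(P(x,t),v)$ retracts
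	$$E=\{(x,t,v)\in X\ :\ 2t\le 1+|x|^2\}$$
	onto $N$, and along a curve it increases neither $dx^2+dt^2$ nor $t^{-2\beta}dv^2$. So $d_N(a,a')$ is at most the length of any curve in $E$ from $a$ to $a'$.

	Let $c$ be a curve in $H$ from $q$ to $q'$ of length $L$, and put $\rho=\sqrt{2(t_0+L)}$. Then $2t\le\rho^2$ along $c$; in particular $|x|,|x'|\le\rho$. Choose $z,z'\in\R^{n-1}$ of norm $\rho$ such that $x$ and $x'$ lie on the segments $[0,z]$ and $[0,z']$. Now travel
	$$(x,q)\longrightarrow(z,q)\longrightarrow(z',q)\longrightarrow(z',q')\longrightarrow(x',q')$$
	along a radial segment, a great circle arc, the curve $\{z'\}\times c$, and a radial segment. This path stays in $E$, and its length is at most
	$$\rho+\pi\rho+L+\rho\le L+8\sqrt{t_0+L}.$$
	Let $L$ tend to $d(q,q')$.
\end{proof}

\subsection{Structure of the asymptotic cone of $N$}

We define $(Y,d)$ to be the metric completion of $H$. The next lemma is a form of the standard distance estimate for Grushin metrics (see \cite{FL83} and \cite[Section 3.1]{Bel96}); we include its proof.

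\begin{lem}\label{dist_Y}
	The space $Y$ is proper, and the identity map of $H$ extends to a homeomorphism $Y\to[0,\infty)\times\R$. The distance $D$ between any two points $(t,v)$ and $(t',v')$ of $Y$ satisfies
	$$|t-t'|\le D,\qquad |v-v'|\le D\,(t+D)^\beta,\qquad D\le |t-t'|+3|v-v'|^{\frac{1}{1+\beta}}.$$
\end{lem}

\begin{proof}
	Suppose first that both points lie in $H$. Along a curve of length $L$ starting at $(t,v)$, the height changes by at most $L$, so the second coordinate changes by at most $L(t+L)^\beta$. This gives the first two inequalities. For the third, put $s=|v-v'|^{\frac{1}{1+\beta}}$ and follow coordinate lines through $(t,v)$, $(t+s,v)$, $(t+s,v')$, $(t',v')$. The middle leg has length $(t+s)^{-\beta}s^{1+\beta}\le s$, and the other two have total length at most $2s+|t-t'|$.

	By these inequalities, $d$ and the Euclidean distance have the same bounded sets in $H$, and on each such set the identity is uniformly continuous in both directions. It therefore extends to a homeomorphism of the completions that preserves bounded sets, so $Y$ is proper. The inequalities extend by continuity.
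\end{proof}

Let $y=(0,0)\in Y$. Translations in $v$ are isometries of $H$, hence of $Y$. As in \cite{DHPW23}, for $\lambda>0$ the map
$$\delta_\lambda(t,v)=(\lambda t,\lambda^{1+\beta}v)$$
multiplies the metric tensor of $H$ by $\lambda^2$. So it is a bijection of $Y$ that fixes $y$ and multiplies all distances by $\lambda$.

\begin{proof}[Proof of Theorem A]
	By Lemma \ref{ricci}, the open manifold $N$ has $\Ric>0$. To find its asymptotic cone, consider the $1$-Lipschitz maps
	$$\Phi_\lambda:\lambda^{-1}N\to Y,\qquad (x,q)\mapsto\delta_{1/\lambda}(q).$$
	The image $\{t\ge\frac{1}{2\lambda}\}$ of $\Phi_\lambda$ is $\frac{1}{2\lambda}$-dense in $Y$, and $d(\Phi_\lambda(p),y)=\frac{1}{2\lambda}$. If $\Phi_\lambda$ sends $a=(x,q)$ and $a'=(x',q')$ into $B_R(y)$, then $q$ has height at most $\lambda R$ and $d(q,q')\le 2\lambda R$. Dividing Lemma \ref{dist_N} by $\lambda$, we obtain
	$$0\le\lambda^{-1}d_N(a,a')-d(\Phi_\lambda(a),\Phi_\lambda(a'))\le 8\sqrt{3R/\lambda}.$$
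	Thus, on balls of any fixed radius, the maps $\Phi_\lambda$ are pointed Gromov-Hausdorff approximations whose errors tend to $0$ as $\lambda\to\infty$. Hence $(Y,y)$ is the unique asymptotic cone of $N$.

	(1) The set $H$ is open in $Y$ and carries a smooth Riemannian distance, so $H\subset\mathcal{R}^2$. Now let $q\in Y\setminus H$. A translation followed by $\delta_\lambda$ is an isometry from $(\lambda Y,q)$ to $(Y,y)$, so the tangent cone at $q$ is $Y$ itself. By Lemma \ref{dist_Y} this is a closed halfplane topologically, and so it is not homeomorphic to any $\R^k$. Therefore
	$$\mathcal{R}^2=H,\qquad \mathcal{S}=\{0\}\times\R.$$

	(2) With $t=t'=0$, Lemma \ref{dist_Y} becomes
	$$|v-v'|\le d\big((0,v),(0,v')\big)^{1+\beta}\le 3^{1+\beta}|v-v'|.$$
	So the $(1+\beta)$-dimensional Hausdorff measure on $\mathcal{S}$ lies between two positive multiples of Lebesgue measure in $v$. This gives $\dim_H\mathcal{S}=1+\beta$.

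	Finally, $\mathcal{R}^k$ is empty for $k\ne2$, so the rectifiable dimension of $Y$ is $2$. Since $H$ is a Riemannian surface, $\dim_H Y=\max\{2,1+\beta\}$.
\end{proof}

Two remarks compare the paraboloid with the original examples.

\begin{rem}
	Let $r$ be arclength along the parabola $2t=1+|x|^2$, measured from its vertex. In polar coordinates for $x$, the metric of $N$ is $dr^2+|x|^2ds_{n-2}^2+t^{-2\beta}dv^2$, with $|x|\sim\sqrt{2r}$ and $t^{-\beta}\sim r^{-\beta}$ as $r\to\infty$. So $N$ is again a doubly warped product, and the growth rates of its warping functions are those introduced in \cite{Wei88} and used in \cite{PW22}. What we have added is the realization of these rates by a convex hypersurface, and the proofs of Lemmas \ref{ricci} and \ref{dist_N} that come with it.
\end{rem}

\begin{rem}
	Nothing is lost in the dimension. The construction in \cite[Section 1.1]{PW22} is carried out for $n-1\ge\max\{2\beta+3,\,4\beta^2+4\beta+1\}$, which is exactly the range of $n$ in Theorem A.
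\end{rem}

\end{document}
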